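# Sharp dimensionality reduction with subgaussian matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirksen's master bound controls the distortion of a subgaussian map on an arbitrary set, up to an unspecified constant factor. We replace it by a two-sided estimate with leading constant one. For every set $T$ in the unit ball of $\mathbb R^n$ and any $m$ independent subgaussian rows, the rescaled distortion is given, up to a lower-order error, by the Gaussian process with the same covariance, as soon as $m\gg w(T)^2+\log n$. Neither term in this condition can be dropped. For Rademacher and Achlioptas matrices the upper bound holds with no condition on $n$, and gives Gordon's embedding theorem with the optimal constant. A main ingredient is a central limit theorem, valid for all norms on $\mathbb R^n$, that needs only $m\gg\log n$ subgaussian summands.

## 1. Results

We write $g$ for a standard Gaussian vector, $B_2^n$ for the Euclidean unit ball, and $w(T)=\mathbb E\sup_{t\in T}\langle g,t\rangle$ for the Gaussian width. The letter $C$ denotes absolute constants. A random vector $X$ is *$K$-subgaussian* if $\mathbb E\exp(\langle X,x\rangle^2/K^2)\le2$ for all unit vectors $x$.

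Throughout, $X_1,\dots,X_m$ are independent $K$-subgaussian vectors in $\mathbb R^n$. They need not be centered, isotropic or identically distributed. Put
$$\Phi x=m^{-1/2}(\langle X_i,x\rangle)_{i\le m},\qquad Q(t)=\sqrt m\,\big(|\Phi t|^2-\mathbb E|\Phi t|^2\big).$$

### 1.1 Previous results

Dirksen's master bound [7, Theorems 3.2 and 4.8] extends work of Gordon [9], Klartag–Mendelson [14] and Mendelson–Pajor–Tomczak-Jaegermann [16]. In terms of Gaussian width, it says that for $U\subset\varrho B_2^n$ and $u\ge1$, with probability at least $1-e^{-u}$,
$$\sup_U|Q|\le CK^2\Big(\varrho\,w(U)+\varrho^2\sqrt u+\frac{w(U)^2+\varrho^2u}{\sqrt m}\Big).\tag{1}$$

Liaw, Mehrabian, Plan and Vershynin [15] proved a version for unsquared norms. Jeong, Li, Plan and Yılmaz [13] then found the optimal dependence on $K$. For isotropic rows and $T\subset S^{n-1}$, they obtain distortion $\varepsilon$ with probability $1-\eta$ when
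$$m\ge CK^2\log K\cdot\varepsilon^{-2}\big(w(T)^2+\log(2/\eta)\big).$$
To my knowledge this is the best general result. It is a worst-case upper bound with an unspecified constant.

Sharp constants are known in special cases:

- for Gaussian matrices on arbitrary sets (Gordon [9], Han [10]);
- for sign matrices on finite sets, by a union bound (Achlioptas [1]);
- for restricted minimum singular values of matrices with independent entries, when $w(T)^2$ is of order $n$ (Oymak–Tropp [17]);
- for spectral statistics (see Brailovskaya–van Handel [2]).

The distributional Gaussian approximations of [6] require a sample size exceeding a higher power of the entropy.

### 1.2 New results

Let $T\subset B_2^n$ be nonempty. Let $G$ be the centered Gaussian process with the same covariance as $Q$, and put $\sigma^2=\sup_T\operatorname{Var}Q(t)$. Let $F(Q)$ denote any one of $\sup_TQ$, $\sup_T(-Q)$ and $\sup_T|Q|$. Given $d\ge\max\{1,w(T)\}$, we prove estimates of the form
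$$\begin{gathered}\pm\big(\mathbb EF(Q)-\mathbb EF(G)\big)\le\mathrm{Err},\\
\mathbb P\Big(\pm\big(F(Q)-\mathbb EF(G)\big)>\sigma\sqrt{2u}+\mathrm{Err}\Big)\le2e^{-u}\qquad(0<u\le d^2).\end{gathered}\tag{2}$$

**Theorem 1 (sharp master bound).** Let $H\subset\mathbb R^n$ be any linear subspace, and set
$$\theta=\frac{d^2+\log(1+\dim H)}m,\qquad\omega=w(P_{H^\perp}T).$$
Then (2) holds for both signs with
$$\mathrm{Err}=CK^2\Big(d\,\theta^{1/15}+\frac{d^2}{\sqrt m}+\omega\Big).$$

The choice $H=\{0\}$ gives back (1). The choice $H=\mathbb R^n$ gives, for bounded $K$,
$$\mathbb E\sup_T|Q|=\mathbb E\sup_T|G|+o(d)\qquad\text{whenever}\qquad\frac{d^2+\log n}{m}\to0.$$
Section 7 shows that neither $d^2/m\to0$ nor $(\log n)/m\to0$ can be dropped.

For many sets the ambient dimension plays no role. Suppose the covering numbers satisfy $N(T,\epsilon)\le(A/\epsilon)^k$ for $\epsilon\le1$, with $A\ge2$ and $k\geq 1$. Take $d^2=Ck\log A$, and let $H$ be spanned by a $(d^2/m)$-net. Dudley's inequality then gives $\mathrm{Err}=o(d)$ as $d^2/m\to0$, uniformly in $n$.

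For the following matrices, the upper bound is independent of $n$ for every set. The class includes Rademacher matrices and Achlioptas's ternary matrices of density $1/3$.

**Theorem 2 (no condition on the dimension).** For every $\delta>0$ there is $\theta_0>0$ with the following property. Suppose the entries $X_{ij}$ are independent and
$$\mathbb EX_{ij}^2=1,\qquad\mathbb Ee^{\lambda X_{ij}}\le e^{\lambda^2/2}\quad(\lambda\in\mathbb R).\tag{3}$$
If $\theta_0^{-1}\le d^2\le\theta_0m$, then (2) holds for the sign $+$ with $\mathrm{Err}=\delta d$.

**Corollary 3.** Let the rows be isotropic, $T\subset S^{n-1}$, $0<\eta<1$, and $\kappa=\sup_{t\in T}\big||\Phi t|^2-1\big|$.

(a) Let $\nu^2$ be the supremum of $\frac1m\sum_i\operatorname{Var}(\langle X_i,x\rangle\langle X_i,y\rangle)$ over orthonormal pairs $x,y$. If $d=w(T)+\sqrt{\log(4/\eta)}\le\sqrt m$, then with probability at least $1-\eta$,
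$$\sqrt m\,\kappa\le2\nu\,w(T)+\sigma\sqrt{2\log(4/\eta)}+CK^2d\Big(\frac{d^2+\log n}m\Big)^{1/15}.$$

(b) For every $\delta>0$ there are $\varepsilon_\delta,C_\delta>0$ such that, under the hypotheses on the entries in Theorem 2, for all $n$ and all $\varepsilon\le\varepsilon_\delta$,
$$m\ge(4+\delta)\,\varepsilon^{-2}\Big(w(T)+\sqrt{\log(1/\eta)}+C_\delta\Big)^2\quad\Longrightarrow\quad\mathbb P(\kappa>\varepsilon)\le\eta.$$
The constant $4$ cannot be decreased.

(c) Suppose the entries are independent with mean zero and variance one, and $K$ is bounded. If $\log(2n)\ll w(T)^2\ll m$, then $\mathbb E\kappa$ is $1+o(1)$ times its value for a Gaussian matrix.

In (a), the leading terms depend only on fourth moments. The subgaussian constant enters only the remainder.

The proof also gives a central limit theorem for all norms.

**Theorem 4.** Suppose the $X_i$ are centered. Let $S=m^{-1/2}\sum_iX_i$, and let $\Gamma$ be centered Gaussian with the same covariance. For every bounded nonempty $V\subset\mathbb R^n$,
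$$\Big|\mathbb E\sup_{v\in V}\langle S,v\rangle-\mathbb E\sup_{v\in V}\langle\Gamma,v\rangle\Big|\le CK\Big(\frac{\log2n}m\Big)^{1/6}w(V).$$

**Scope.** We assume subgaussianity on the whole space, as in all examples of maps in [7]. The abstract statement there needs it only for increments on $T\cup\{0\}$. Our improvement concerns small distortion: when $\theta$ is not small in terms of $K$, the bound of [13] can be better. The exponents are not claimed to be optimal.

**Method.** Near a net point $c$, the process $Q$ is almost linear, so its local supremum is a convex function of a sum of independent vectors. Section 3 compares one such function with its Gaussian version, using blocks of many summands. Section 4 passes from one function to the maximum over exponentially many net points. The fine structure of $T$ is kept inside the convex functions.

## 2. Tools

Write $Y\le_{cx}Z$ if $\mathbb Ef(Y)\le\mathbb Ef(Z)$ for all convex $f$. This order is preserved under independent sums and under concatenation of independent vectors. Besides (1), we use the following results.

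**(T1)** (van Handel [11].) A centered $b$-subgaussian vector $Y$ satisfies $Y\le_{cx}Cbg$.

**(T2)** (Talagrand's comparison inequality; see [19, §8.6].) If $U$ is $b$-subgaussian, $V\subset3B_2^n$ and $u\ge1$, then $\sup_{v\in V}|\langle U,v\rangle|\le Cb(w(V)+\sqrt u)$ with probability at least $1-e^{-u}$.

**(T3)** (Hua–Song–Tudose [12, Proposition 3.3].) Suppose $Y$ takes finitely many values and $2Y\le_{cx}\rho g$. Then $Y$ can be coupled with $Z\sim N(0,\rho^2I)$ so that $\mathbb E[Z\mid Y]=Y$ and each conditional law of $Z$ has a log-concave density with respect to $N(0,\rho^2I)$.

**(T4)** (Caffarelli [3].) A law with a log-concave density with respect to $N(0,\rho^2I)$ is the image of $N(0,I)$ under a $\rho$-Lipschitz map.

**(T5)** (Symmetrization and the matrix Khintchine inequality; see [18].) Independent symmetric $n\times n$ matrices with $\|\tau_i\|\le b$ satisfy $\mathbb E\|\sum_{i\le k}(\tau_i-\mathbb E\tau_i)\|\le Cb\sqrt{k\log2n}$.

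We also use standard Gaussian facts: concentration, the Poincaré inequality, interpolation, Sudakov minoration, the Sudakov–Fernique inequality and the majorizing measure theorem.

Two elementary estimates will recur. Let $h(x)=\sup_{v\in V}\langle x,v\rangle$ and $f=h*N(0,s^2I)$, meaning $f(x)=\mathbb Eh(x+sg)$. Then $f$ is convex, and $\nabla^2f(x)=s^{-1}\mathbb E[\nabla h(x+sg)g^{\mathsf T}]$. Since $\nabla h\in\overline{\operatorname{conv}}\,V$ almost everywhere,
$$0\le f-h\le s\,w(V),\qquad\operatorname{tr}\nabla^2f\le\frac{w(V)}s,\qquad\|\nabla^2f\|\le\frac{\sup_V|v|}s.\tag{4}$$
The Hessian bounds pass to averages of translates of $f$.

Next let $\phi$ be smooth and convex, with $\|\nabla^2\phi\|\le a$ and $\operatorname{tr}\nabla^2\phi\le b$. Its *remainder at $x$* is
$$R(y)=\phi(x+y)-\phi(x)-\langle\nabla\phi(x),y\rangle.$$
This function is convex and nonnegative, and
$$|\nabla R|^2\le2aR,\qquad\mathbb ER(\varrho g)\le b\varrho^2/2,\qquad\operatorname{Var}R(\varrho g)\le ab\varrho^4.\tag{5}$$
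The first bound follows from $0\le R(y-\nabla R(y)/a)\le R(y)-|\nabla R(y)|^2/(2a)$. The second follows from the heat equation. The third follows from the first two and the Poincaré inequality.

## 3. Gaussian approximation for one support function

The next proof writes a subgaussian vector as a Gaussian vector minus a vector with a bounded conditional Stein kernel. Chen and Sanz-Alonso [5] also combine (T3) with Stein kernels, to bound moment tensors. The covariance formula for the kernel is standard; see [4].

**Lemma 5.** Let $Y_1,\dots,Y_k$ be independent vectors in $\mathbb R^n$ with $2Y_i\le_{cx}\rho g$. Let $Y=\sum_iY_i$, $\Sigma=\operatorname{Cov}Y$ and $s^2\ge2k\rho^2$. Let $h$ be the support function of a bounded set $V$, and let $Z\sim N(0,s^2I-\Sigma)$ be independent of $Y$. For every $x$,
$$\big|\mathbb Eh(x+Y+Z)-\mathbb Eh(x+sg)\big|\le C\rho^2\sqrt{k\log2n}\;\frac{w(V)}s.$$

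*Proof.* We may assume that each $Y_i$ takes finitely many values. Indeed, its conditional expectations along a generating sequence of finite σ-algebras satisfy the hypothesis and converge in $L^2$.

Apply (T3) and (T4), independently for each $i$. We obtain $W_i$ with
$$Y_i+W_i\sim N(0,\rho^2I),\qquad\mathbb E[W_i\mid Y_i]=0,\qquad W_i=\varphi_i(g_i).$$
Here $g_i$ is standard Gaussian and independent of $Y_i$, and $\varphi_i$ is a $\rho$-Lipschitz map depending on $Y_i$. With $g_i'$ a further independent standard Gaussian, let $\tau_i$ be the symmetric part of
$$\int_0^1D\varphi_i\big(tg_i+\sqrt{1-t^2}\,g_i'\big)\,D\varphi_i(g_i)^{\mathsf T}\,dt.$$
Then $\|\tau_i\|\le\rho^2$. The Gaussian covariance identity
$$\operatorname{Cov}(a(g),b(g))=\int_0^1\mathbb E\big\langle\nabla a(tg+\sqrt{1-t^2}\,g'),\nabla b(g)\big\rangle\,dt$$
shows that, for smooth $\phi$ with bounded Hessian,
$$\mathbb E[\langle W_i,\nabla\phi(W_i)\rangle\mid Y_i]=\mathbb E[\langle\tau_i,\nabla^2\phi(W_i)\rangle\mid Y_i].\tag{6}$$
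Taking $\phi$ quadratic gives $\mathbb E\tau_i=\operatorname{Cov}W_i=\rho^2I-\operatorname{Cov}Y_i$.

Let $f=h*N(0,(s^2-k\rho^2)I)$ and $W=\sum_iW_i$. Let $W'\sim N(0,k\rho^2I-\Sigma)$ be independent of everything else, and put
$$U_t=x+Y+\sqrt t\,W+\sqrt{1-t}\,W'.$$
The two expectations in the lemma are $\mathbb Ef(U_0)$ and $\mathbb Ef(U_1)$. By (6) and Gaussian integration by parts,
$$\frac d{dt}\mathbb Ef(U_t)=\frac12\,\mathbb E\Big\langle\sum_i(\tau_i-\mathbb E\tau_i),\nabla^2f(U_t)\Big\rangle.$$
The Hessian is positive semidefinite, and by (4) its trace is at most $\sqrt2\,w(V)/s$ at every point. Now apply (T5). ∎

*Proof of Theorem 4.* If $\log2n>m$, the claim follows from (T1). Otherwise put $Y_i=X_i/\sqrt m$, so that (T1) allows $\rho=CK/\sqrt m$. Let
$$L=\lceil m^{2/3}(\log2n)^{1/3}\rceil,\qquad s=\rho\sqrt{2L}.$$
Split the indices into at most $2m/L$ blocks of size at most $L$.

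Add an independent $sg$ to both $S$ and $\Gamma$. By (4), this changes each expectation by at most $s\,w(V)$. Then replace the blocks by Gaussian vectors, one at a time. Each replacement costs at most $C\rho\sqrt{\log2n}\,w(V)$, by Lemma 5 averaged over a further independent $N(0,\Sigma)$ shift of $x$. The total error is
$$C\rho\big(\sqrt L+m\sqrt{\log2n}/L\big)w(V)\le CK(\log(2n)/m)^{1/6}w(V).\qquad∎$$

## 4. From one support function to a maximum of many

Let $\mathcal N$ be a finite set. For $c\in\mathcal N$, let $h_c$ be the support function of a nonempty set $V_c\subset3B_2^n$ with $w(V_c)\le D$.

Let $Y_i=(Y_i^c)_{c\in\mathcal N}$, $i\le m$, be independent families of vectors with $2Y_i^c\le_{cx}\rho g$. The dependence between different $c$ is arbitrary. Let $\Gamma_i$ be a centered Gaussian family with the same joint covariance as $Y_i$, all these families being independent. Write $Y_J^c=\sum_{i\in J}Y_i^c$, and likewise for $\Gamma$. Put
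$$S_Y=\max_ch_c(Y^c_{[m]}),\qquad S_\Gamma=\max_ch_c(\Gamma^c_{[m]}).$$

Fix $s>0$ and a partition of $[m]$ into blocks $B$ with $2|B|\rho^2\le s^2$. Define
$$f_{c,B}=h_c*N(0,s^2I-\operatorname{Cov}Y_B^c),$$
$$e_B^\pm=\max_c\sup_x\ \pm\big(\mathbb Ef_{c,B}(x+Y_B^c)-\mathbb Ef_{c,B}(x+\Gamma_B^c)\big).$$
These errors involve only one $c$ at a time. Finally, write $\mathcal L_\lambda Z=\lambda^{-1}\log\mathbb Ee^{\lambda Z}$ and $\mathcal L_0Z=\mathbb EZ$.

**Proposition 6.** If $2D/s\le\beta\le1/\rho$ and $|\lambda|\le\beta$, then
$$\pm(\mathcal L_\lambda S_Y-\mathcal L_\lambda S_\Gamma)\le sD+\frac{\log|\mathcal N|}\beta+Cm\beta^2\rho^3+\sum_Be_B^\pm.$$

We use Lindeberg's method with a soft maximum, as in [4, 6]. The difference is that each non-Gaussian summand is exchanged with a Gaussian summand of the smoothing kernel. The first-order terms then agree exactly, and no third derivatives of the smoothed $h_c$ are needed. This device was suggested by the construction of catalysts in [8].

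**Lemma 7.** Let $p$ be a probability vector. Suppose $\|Z_c\|_{\psi_2}\le C\rho$ for all $c$, and $|\lambda|\le\beta\le1/\rho$. Put $\bar Z=\sum_cp_cZ_c$ and $\ell_t=\beta^{-1}\log\sum_cp_ce^{t\beta Z_c}$. Then
$$\Big|\mathcal L_\lambda\ell_1-\mathbb E\bar Z-\frac\beta2\,\mathbb E\sum_cp_c(Z_c-\bar Z)^2-\frac\lambda2\operatorname{Var}\bar Z\Big|\le C\beta^2\rho^3.$$

*Proof.* The subtracted terms form the second-order Taylor polynomial of $t\mapsto\mathcal L_\lambda\ell_t$ at $0$. Let $\mathbb E_t$ denote expectation tilted by $e^{\lambda\ell_t}$. The third derivative is
$$\mathbb E_t\ell_t'''+3\lambda\operatorname{Cov}_t(\ell_t',\ell_t'')+\lambda^2\,\mathbb E_t(\ell_t'-\mathbb E_t\ell_t')^3.$$
The quantities $\ell_t'$, $\ell_t''/\beta$ and $\ell_t'''/\beta^2$ are the first three cumulants of $Z_c$ under weights proportional to $p_ce^{t\beta Z_c}$. By Hölder's inequality, the third derivative is bounded in absolute value by
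$$C\beta^2\,\frac{\sum_cp_c\,\mathbb E\big[|Z_c|^3e^{t\beta Z_c-(\beta-\lambda)\ell_t}\big]}{\mathbb Ee^{\lambda\ell_t}}.$$
For $t\in[0,1]$, Jensen's inequality gives $\ell_t\ge t\bar Z$ and $|\mathbb E\ell_t|\le C/\beta$. So the denominator is at least $e^{-C}$. Each expectation in the numerator is at most $\mathbb E[|Z_c|^3e^{\beta|Z_c|+2\beta|\bar Z|}]\le C\rho^3$. ∎

*Proof of Proposition 6.* Write $\operatorname{smax}_ca_c=\beta^{-1}\log\sum_ce^{\beta a_c}$ and $\bar h_c=h_c*N(0,s^2I)$. By (4),
$$0\le\operatorname{smax}_c\bar h_c(x^c)-\max_ch_c(x^c)\le sD+\beta^{-1}\log|\mathcal N|.$$
The functional $\mathcal L_\lambda$ is monotone, commutes with adding constants, and has the tower property. We can therefore replace one block at a time, conditionally on the others. It suffices to prove, for fixed vectors $z^c$, that
$$\pm\Big(\mathcal L_\lambda\operatorname{smax}_c\bar h_c(z^c+Y_B^c)-\mathcal L_\lambda\operatorname{smax}_c\bar h_c(z^c+\Gamma_B^c)\Big)\le C|B|\beta^2\rho^3+e_B^\pm.\tag{7}$$

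Let $Y',\Gamma'$ be independent copies, and let $\mathbb E'$ average over them only. For $J\subset B$, put
$$\Psi_J=\operatorname{smax}_c\ \mathbb E'f_{c,B}\big(z^c+\Gamma_J^c+Y^c_{B\setminus J}+Y'^{\,c}_J+\Gamma'^{\,c}_{B\setminus J}\big).$$
Then $\Psi_\emptyset=\operatorname{smax}_c\bar h_c(z^c+Y_B^c)$. By the definition of $e_B^\pm$, we also have the pointwise bound
$$\pm\big(\Psi_B-\operatorname{smax}_c\bar h_c(z^c+\Gamma_B^c)\big)\le e_B^\pm.$$
So (7) follows if adding one index $i$ to $J$ changes $\mathcal L_\lambda\Psi_J$ by at most $C\beta^2\rho^3$.

Condition on the unprimed variables with index other than $i$. Absorb them, together with the average over primed variables with index other than $i$, into functions $\phi_c$. Then
$$\Psi_J=\operatorname{smax}_c\mathbb E'\phi_c(Y_i^c+\Gamma_i'^{\,c}),\qquad\Psi_{J\cup\{i\}}=\operatorname{smax}_c\mathbb E'\phi_c(\Gamma_i^c+Y_i'^{\,c}).$$
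Each $\phi_c$ is an average of translates of $h_c*N(0,s^2I/2)$. Hence it is convex and $3$-Lipschitz, and $\operatorname{tr}\nabla^2\phi_c\le\beta$.

Let $R_c$ be the remainder of $\phi_c$ at $0$. The increments over $\phi_c(0)$ in the two expressions are
$$Z_c=\langle\nabla\phi_c(0),Y_i^c\rangle+\mathbb E'R_c(Y_i^c+\Gamma_i'^{\,c}),$$
$$\tilde Z_c=\langle\nabla\phi_c(0),\Gamma_i^c\rangle+\mathbb E'R_c(\Gamma_i^c+Y_i'^{\,c}).$$
In particular, $\mathbb EZ_c=\mathbb E\tilde Z_c$.

The linear parts have $\psi_2$ norm at most $C\rho$, and their joint covariances agree. Since $\operatorname{Cov}Y_i^c\le\rho^2I/4$, we have $Y_i^c+\Gamma_i'^{\,c}\le_{cx}\rho g$. The functions $R_c^2$ and $\exp(R_c^2/t^2)$ are convex. So the $L^2$ and $\psi_2$ norms of both remainder terms are bounded by those of $R_c(\rho g)$. By (5), and by Gaussian concentration for the $6$-Lipschitz function $R_c$,
$$\|R_c(\rho g)\|_2\le2\beta\rho^2,\qquad\|R_c(\rho g)\|_{\psi_2}\le C\rho.$$

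Apply Lemma 7 to $Z$ and $\tilde Z$, with $p_c\propto e^{\beta\phi_c(0)}$. The first-order terms agree. Deleting the remainders changes the second-order terms by at most $C\beta\cdot\rho\cdot\beta\rho^2$, and after this deletion they agree too. This proves (7). ∎

## 5. Linearizing the quadratic process

In this section $K=2$, the subspace $H$ and the width $\omega$ are as in Theorem 1, and
$$0<r\le r_0,\qquad d^2\le r^{15}m,\tag{8}$$
where $r_0$ is a small absolute constant.

By Sudakov minoration, $T$ has an $r$-net $\mathcal N\subset T$ with $\log|\mathcal N|\le Cd^2/r^2$. Let $c(t)$ be a nearest net point to $t$. Let $P$ be the orthogonal projection onto $H'=H+\operatorname{span}\mathcal N$, and set
$$v_t=2Pt-c(t),\qquad y_t=t-Pt.$$
Then $|v_t|\le3$ and $w(\{v_t\})\le3d$. Also $|y_t|\le r$ and $w(\{y_t\})\le\omega\le d$.

Define $\chi(x)$ by rounding $x$ toward zero to a multiple of $r^2$ and then clipping to $[-M,M]$. Here $M=C\sqrt{\log(1/r)}$ is chosen so that
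$$\|\xi-\chi(\xi)\|_4\le2r^2\qquad\text{whenever }\|\xi\|_{\psi_2}\le2.$$
The function $\chi$ takes finitely many values, and $|x-\chi(x)|\le|x|$.

We apply Section 4 in the space $H'$, with
$$Y_i^c=m^{-1/2}P\Big(\chi(\langle X_i,c\rangle)X_i-\mathbb E\big[\chi(\langle X_i,c\rangle)X_i\big]\Big).$$
Take $V_c$ to be $\{v_t:c(t)=c\}$, its negative, or the union of the two, according to the choice of $F$. We may take $D=9d$ and, by (T1), $\rho=CM/\sqrt m$. We set $s=r$.

**Lemma 8.** Let $\mathcal E=\sup_{t\in T}|Q(t)-\langle Y_{[m]}^{c(t)},v_t\rangle|$. For every $k\ge1$,
$$\mathbb P\big(\mathcal E>Ck(rd+\omega)\big)\le e^{-kd^2}.$$
The same bound holds for the Gaussian family $(G,(\Gamma^c_{[m]})_c)$ with the joint covariance of $(Q,(Y^c_{[m]})_c)$.

*Proof.* With $c=c(t)$ and $\xi=\langle X,c\rangle$, we have
$$\langle X,t\rangle^2-\chi(\xi)\langle X,v_t\rangle=\langle X,t-c\rangle^2+2\xi\langle X,y_t\rangle+(\xi-\chi(\xi))\langle X,v_t\rangle.\tag{9}$$
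We bound the centered, normalized sums of the terms on the right.

The first two terms contribute
$$Q(t-c)+\tfrac12Q(\sqrt r\,c+y_t/\sqrt r)-\tfrac12Q(\sqrt r\,c-y_t/\sqrt r).$$
The first argument ranges over a set of radius at most $r$ and width at most $2d$. Each of the other two ranges over a set of radius at most $2\sqrt r$ and width at most $\sqrt r\,d+\omega/\sqrt r$. Apply (1) with $u=kd^2+2$. Outside an event of probability $3e^{-2}e^{-kd^2}$, the total is at most
$$Ck\Big(rd+\omega+\frac{d^2}{r\sqrt m}\Big)\le Ck(rd+\omega).$$

For the third term, fix $c$ and put
$$\zeta_i=\langle X_i,c\rangle-\chi(\langle X_i,c\rangle),\qquad U=\sum_i(\zeta_iX_i-\mathbb E\zeta_iX_i).$$
The inequalities $e^y\le1+y+y^2e^{|y|}$, $|ax|\le4a^2+x^2/16$ and $1-e^{-4a^2}\le2|a|$ give
$$e^{ax-4a^2}\le1+ax+a^2\big(2|x|+x^2e^{x^2/16}\big).$$
Take $a=\lambda\zeta_i$ and $x=\langle X_i,z\rangle$ with $|z|=1$. By Cauchy–Schwarz and independence,
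$$\mathbb E\exp\big(\lambda\langle U,z\rangle-4\lambda^2|\zeta|^2\big)\le\exp(C\lambda^2mr^4)\qquad(\lambda\in\mathbb R).\tag{10}$$
Similarly, $e^y\le1+ye^y$ gives $\mathbb Ee^{|\zeta|^2/8}\le e^{Cmr^4}$.

Now let $u=kd^2+\log(10|\mathcal N|)\le Ckd^2/r^2$. The event $\Omega=\{|\zeta|^2\le C(mr^4+u)\}$ has probability at least $1-e^{-u}$. By (10) and Markov's inequality, $U\mathbf 1_\Omega$ is $C\sqrt{mr^4+u}$-subgaussian. By (T2) and (8), with probability at least $1-2e^{-u}$,
$$m^{-1/2}\sup_t|\langle U,v_t\rangle|\le C\big(r^2+\sqrt{u/m}\big)(d+\sqrt u)\le Ckrd.$$
A union bound over $c$ proves the first claim.

For the Gaussian claim, replace each row by $j$ independent copies. This preserves (8) and the joint covariance of $(Q,(Y^c_{[m]})_c)$. The variable $\mathcal E$ is a continuous function of the matrix of $Q$ and the vectors $Y^c_{[m]}$. Let $j\to\infty$ and use the finite-dimensional central limit theorem. ∎

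**Proposition 9.** Assume (8), and take any partition into blocks with $2|B|\rho^2\le r^2$. Then (2) holds for the sign $\pm$ with
$$\mathrm{Err}=C(rd+\omega)+\sum_Be_B^\pm.$$

*Proof.* Take $\beta=d/r^3$. For small $r_0$ we have $2D/r\le\beta$ and $\beta\rho\le CMr^{9/2}\le1$. Moreover,
$$rD+\beta^{-1}\log|\mathcal N|+m\beta^2\rho^3\le C(r+M^3r^{3/2})d\le Crd.$$
Proposition 6 gives
$$\pm(\mathcal L_\lambda S_Y-\mathcal L_\lambda S_\Gamma)\le Crd+\sum_Be_B^\pm\qquad(|\lambda|\le\beta).\tag{11}$$
We have $|F(Q)-S_Y|\le\mathcal E$, and the analogous bound for $G$. So Lemma 8 and the case $\lambda=0$ of (11) prove the estimate for expectations.

Each term on the right of (9) has $L^2$ norm at most $Cr$. Hence $S_\Gamma$ is a supremum of centered Gaussian variables with standard deviations at most $\sigma_1=\sigma+Cr$. Gaussian concentration gives $|\mathcal L_\lambda S_\Gamma-\mathbb ES_\Gamma|\le|\lambda|\sigma_1^2/2$.

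For $0<\lambda\le\beta$, apply (11) at $\pm\lambda$ and use Markov's inequality. With probability at least $1-e^{-u}$,
$$\pm(S_Y-\mathbb ES_\Gamma)\le\frac{\lambda\sigma_1^2}2+\frac u\lambda+Crd+\sum_Be_B^\pm.$$
Choose $\lambda=\min\{\beta,\sqrt{2u}/\sigma_1\}$. Since $u\le d^2$, the first two terms sum to at most
$$\sigma_1\sqrt{2u}+u/\beta\le\sigma\sqrt{2u}+Crd.$$
Lemma 8 with $k=1$ completes the proof. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* By scaling, assume $K=2$. If $\theta>r_0^{15}$, the theorem follows from (1) and its Gaussian version. The latter is obtained by copying rows, as in Lemma 8.

Otherwise take $r=\theta^{1/15}$, so that (8) holds. Let $L=\lfloor r^2/(2\rho^2)\rfloor$. Since $m\ge r^{-15}$, we have $1\le L\le m$, and $L$ is of order $r^2m/M^2$. Split $[m]$ into at most $2m/L$ blocks of size at most $L$. The dimension of $H'$ satisfies
$$\ell:=\log(2+2\dim H')\le Cm\theta/r^2.$$
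Lemma 5, applied in $H'$, gives
$$\sum_Be_B^\pm\le C\,\frac mL\,\rho^2\sqrt{L\ell}\;\frac dr\le CM^3r^{-3}\sqrt\theta\,d=CM^3r^{9/2}d\le Crd.$$
Proposition 9 finishes the proof. ∎

For Theorem 2 we replace Lemma 5 by a one-sided estimate.

**Lemma 10.** Given $r$ and $M$, there is an integer $L\ge r^{-4}$ with the following property. If the entries are independent and satisfy (3), $|B|\le L$, and $a\in[-M,M]^B$, then
$$\sum_{i\in B}a_iX_i\le_{cx}\sqrt{q_a}\,g,\qquad q_a=|a|^2+r^2L.$$

*Proof.* The coordinates are independent, so we may assume $n=1$. Fix $\epsilon>0$ with $((1+\epsilon)^2-1)M^2\le r^2$. We may assume $a\neq0$. Let $S=\sum_ia_iX_i/|a|$.

We claim that $S\le_{cx}(1+\epsilon)g$ whenever $\|a\|_\infty/|a|\le b$, for some $b=b(\epsilon)>0$. Both variables are centered, so it suffices to show
$$\mathbb E(\pm S-x)_+\le\mathbb E((1+\epsilon)g-x)_+\qquad(x\ge0).$$
For $y\ge x_0(\epsilon)$ we have $\mathbb P(\pm S>y)\le e^{-y^2/2}\le\mathbb P((1+\epsilon)g>y)$. This settles $x\ge x_0$. On $[0,x_0]$, the gap $\mathbb E((1+\epsilon)g-x)_+-\mathbb E(g-x)_+$ has a positive minimum. The Berry–Esseen bound in Wasserstein distance gives
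$$|\mathbb E(\pm S-x)_+-\mathbb E(g-x)_+|\le C\|a\|_\infty/|a|.$$
This proves the claim. Since $(1+\epsilon)^2|a|^2\le q_a$, the lemma follows in this case.

In the remaining case $|a|\le M/b$, and (T1) gives $\sum_ia_iX_i\le_{cx}(CM/b)g$. It suffices to choose $L$ with $r^2L\ge(CM/b)^2$. ∎

*Proof of Theorem 2.* Condition (3) implies that the rows are $2$-subgaussian, and that $\mathbb EX_{ij}=0$ and $\mathbb EX_{ij}^4\le3$. Take $H=\mathbb R^n$, fix $r\le r_0$, and take $L$ from Lemma 10. Write $C_r$ for constants depending only on $r$.

If $\theta_0$ is small in terms of $r$, then (8) holds, $L\le m$, and $2L\rho^2\le r^2$. Use at most $2m/L$ blocks of size at most $L$.

Fix $c$, $B$ and $x$, and let $R$ be the remainder of $f_{c,B}$ at $x$. By (4),
$$\|\nabla^2R\|\le C/r,\qquad\operatorname{tr}\nabla^2R\le Cd/r.$$
We must bound $\mathbb ER(Y_B^c)-\mathbb ER(\Gamma_B^c)$. Put $\psi(q)=\mathbb ER(\sqrt{q/m}\,g)$. By the heat equation, $\psi$ is $Cd/(rm)$-Lipschitz.

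*The Gaussian side.* Independence of the entries gives
$$\operatorname{Cov}(\langle X_i,c\rangle X_i)=|c|^2I+cc^{\mathsf T}+\operatorname{diag}\big((\mathbb EX_{ij}^4-3)c_j^2\big)_j.\tag{12}$$
The last two terms have total trace norm at most $3$. Replacing $\langle X_i,c\rangle$ by $\chi(\langle X_i,c\rangle)$ changes the covariance by at most $Cr^2$ in operator norm. Gaussian interpolation and the two Hessian bounds give
$$\mathbb ER(\Gamma_B^c)\ge\psi(|B||c|^2)-\frac{CL}m\Big(rd+\frac1r\Big).\tag{13}$$

*The non-Gaussian side.* Write
$$Y_B^c=m^{-1/2}\sum_{i\in B}\alpha_iX_i-y,\qquad\alpha_i=\chi(\langle X_i,c\rangle),$$
where $y$ is deterministic and $|y|\le CL/\sqrt m$. The vector $\alpha$ depends on the rows, but it takes at most $C_r$ values. For each fixed value $a$, apply Lemma 10 to the convex function $(R(m^{-1/2}\,\cdot-y)-\psi(q_a))_+$. This gives
$$\mathbb E\Big(R\Big(m^{-1/2}\sum_{i\in B}a_iX_i-y\Big)-\psi(q_a)\Big)_+\le\mathbb E\big|R(\sqrt{q_a/m}\,g-y)-\psi(q_a)\big|\le\frac{C_r\sqrt d}m.$$
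For the last inequality, put $z=\sqrt{q_a/m}\,g$. By (5), $\operatorname{Var}R(z)\le C_rd/m^2$ and $\mathbb E|\nabla R(z)|\le C_r\sqrt{d/m}$. Also $|R(z-y)-R(z)|\le|y||\nabla R(z)|+C|y|^2/r$.

Summing over the possible values of $a$, we obtain
$$\mathbb ER(Y_B^c)\le\mathbb E\psi(q_\alpha)+C_r\sqrt d/m.$$
The $\alpha_i^2$ are independent, have bounded variances, and satisfy $|\mathbb E\alpha_i^2-|c|^2|\le Cr^2$. Since $L\ge r^{-4}$,
$$\mathbb E\big|q_\alpha-|B||c|^2\big|\le C(r^2L+\sqrt L)\le Cr^2L.$$
The Lipschitz bound for $\psi$ now gives
$$\mathbb ER(Y_B^c)\le\psi(|B||c|^2)+\frac{CLrd}m+\frac{C_r\sqrt d}m.\tag{14}$$

By (13) and (14), $\sum_Be_B^+\le Crd+C_r\sqrt d$. Choose $r$ small in terms of $\delta$, and then $\theta_0$ small in terms of $r$ and $\delta$. Proposition 9 gives $\mathrm{Err}\le\delta d$. ∎

## 7. Proof of Corollary 3, and sharpness

**(a)** For unit vectors $t,t'$, the vectors $t-t'$ and $t+t'$ are orthogonal. Therefore
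$$\operatorname{Var}(G(t)-G(t'))=\frac1m\sum_i\operatorname{Var}\big(\langle X_i,t-t'\rangle\langle X_i,t+t'\rangle\big)\le4\nu^2|t-t'|^2.$$
Sudakov–Fernique gives $\mathbb E\sup_T(\pm G)\le2\nu\,w(T)$. Apply Theorem 1 to $\sup_TQ$ and $\sup_T(-Q)$, with $H=\mathbb R^n$ and $u=\log(4/\eta)$.

**(b)** By (12), $\nu\le1$ and $\sigma^2\le2$. Define $\delta'>0$ by $(2+\delta')^2=4+\delta$, and let $\theta_0$ be given by Theorem 2 for $\delta'$. Set
$$C_\delta=\max\{2,\theta_0^{-1/2}\},\qquad d=w(T)+\sqrt{\log(1/\eta)}+C_\delta.$$
If $\varepsilon^2\le4\theta_0$, the assumption on $m$ gives $d^2\le\theta_0m$. Repeating the argument for (a) with Theorem 2 yields $\sqrt m\,\kappa\le(2+\delta')d\le\varepsilon\sqrt m$ with probability at least $1-\eta$.

For optimality, take $T=S^{n-1}$ with $1\ll n\ll m$. Then $G$ is the quadratic form of a Wigner matrix, so $\mathbb E\sup_T|G|\sim2\sqrt n\sim2w(T)$. Theorem 1 gives $\kappa=(2+o(1))\,w(T)/\sqrt m$ in probability.

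**(c)** The matrix of $G$ has independent Gaussian entries on and above the diagonal. Their variances are $1$ off the diagonal and at most $CK^4$ on it. Let $G_0$ be the corresponding process for Gaussian rows. The two matrices can be coupled to differ only on the diagonal, so
$$\big|\mathbb E\sup_T|G|-\mathbb E\sup_T|G_0|\big|\le CK^2\sqrt{\log2n}=o(w(T)).$$
By Theorem 1, the two values of $\sqrt m\,\mathbb E\kappa$ are both $\mathbb E\sup_T|G_0|+o(w(T))$.

It remains to bound the main term from below. We have
$$\operatorname{Var}(G_0(t)-G_0(t'))=|t-t'|^2|t+t'|^2\ge2\min\{|t-t'|,|t+t'|\}^2.$$
If $(T_k)$ is an admissible sequence for the metric of $G_0$, then $T_k\cup(-T_k)$ gives, after a shift of index, an admissible sequence for the Euclidean metric on $T\cup(-T)$. The majorizing measure theorem therefore yields $w(T)\le C(1+\mathbb E\sup_TG_0)$. This proves (c). ∎

**The condition $d^2=o(m)$ is needed.** Take Gaussian rows, $T=S^{n-1}$, and $n/m\to\gamma>0$. The limits of the largest Wishart and Wigner eigenvalues give
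$$\mathbb E\sup_TQ\sim(2+\sqrt\gamma)\sqrt n,\qquad\mathbb E\sup_TG\sim2\sqrt n.$$

**The condition $\log n=o(m)$ is needed, even for the upper bound.** Let $X_i=(\epsilon_i,\xi_{i1},\dots,\xi_{iN})$ have independent entries. Here $\epsilon_i$ is a random sign, and $\xi_{ij}$ equals $2$ or $-2$ with probability $1/8$ each and is $0$ otherwise. The Cramér rate function of $\xi_{ij}$ is
$$I(x)=x^2/2-x^4/24+O(x^6).$$
So for every sufficiently small $\gamma>0$ there is $x>\sqrt{2\gamma}$ with $I(x)<\gamma$. Take $N=\lceil e^{\gamma m}\rceil$, $b=m^{-1/4}$, and
$$T=\{t_j=\sqrt{1-b^2}\,e_0+be_j:1\le j\le N\}.$$
Then $w(T)\sim b\sqrt{2\gamma m}$, so $1\ll w(T)^2\ll m$. Uniformly in $j$,
$$Q(t_j)=2b\,m^{-1/2}\sum_i\epsilon_i\xi_{ij}+O(1).$$
These sums are independent for different $j$, so Cramér's theorem gives $\mathbb E\sup_TQ\ge(2-o(1))\,bx\sqrt m$. On the other hand,
$$\mathbb E\sup_TG\le\sigma\sqrt{2\log N}=(2+o(1))\,b\sqrt{2\gamma m}.$$
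The difference is at least a positive multiple of $w(T)$. The same example shows that Theorem 2 fails if (3) is weakened to a bound on the subgaussian constant.
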